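# The second-order risk of shift estimation is the risk of estimating the derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the shift of an unknown even periodic signal f in Gaussian white noise. Every estimator of f′ yields a shift estimator whose second-order risk is at most its mean integrated squared error, and conversely. Both reductions have leading constant arbitrarily close to one, and remainders of an order already present when f is known. We also construct one estimator, with no smoothness parameter, that satisfies a sharp oracle inequality whenever f has finite Fisher information and smallest period 1. It is second-order minimax on all compact ellipsoids with monotone weights, with an explicit remainder. On Sobolev balls of low smoothness this determines terms beyond the second order.

## 1. Setting and earlier results

We observe
$$dx(t)=f(t-\theta)\,dt+\varepsilon\,dW(t),\qquad |t|\le 1/2,\qquad |\theta|\le T,$$
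where $0<T<1/4$, $f(t)=\sqrt2\sum_{k\ge1}f_k\cos\omega_kt$ and $\omega_k=2\pi k$. Put
$$a=(\omega_kf_k)_{k\ge1},\qquad A=\|a\|=\|f'\|.$$
The Fisher information is $A^2/\varepsilon^2$. For an estimator $\hat\theta$, let
$$V(\hat\theta,f)=\varepsilon^{-2}\sup_{|\theta|\le T}E_{\theta,f}(\hat\theta-\theta)^2 .$$
Define the *second-order risk* $\mathcal E(\hat\theta,f)$ and the *information loss* $\mathcal D(\hat\theta,f)$ by
$$A^2V=1+\frac{\mathcal E}{A^2}=\frac1{1-\mathcal D/A^2}.$$
They are asymptotically equivalent when either tends to zero.

The companion problem is to estimate $f'$ when $\theta$ is known. There we observe $X_k=f_k+\varepsilon\xi_k$ with independent standard normal $\xi_k$. Write $P_f$ for the law of $X$. An $\ell^2$-valued estimator $g$ has risk
$$\mathcal M(g,f)=E_f\|g(X)-a\|^2 .$$
For a filter $h\in[0,1]^{\mathbb N}$, the estimator $g_k=h_k\omega_kX_k$ has risk
$$R[f,h]=\sum_k\{(1-h_k)^2a_k^2+\varepsilon^2\omega_k^2h_k^2\}.$$
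Let $R(f)$ be the minimum of $R[f,h]$ over nonincreasing filters.

**Dalalyan, Golubev and Tsybakov [1]** proved $\mathcal E\sim R[f,h]$ for penalized likelihood estimators with suitable deterministic filters. They assume that $\|f''\|$ is bounded and $|f_1|$ is bounded below. On local Sobolev balls $\{\bar f+v:\sum\omega_k^{2\beta}v_k^2\le L,\ \|v\|\le\delta\}$ with $\beta\ge2$, they found the minimax second-order term
$$C(\beta,L)\,\varepsilon^{\frac{4\beta-4}{2\beta+1}},\qquad C(\beta,L)=\frac13\Big(\frac{\beta-1}{2\pi(\beta+2)}\Big)^{\frac{2\beta-2}{2\beta+1}}\big(L(2\beta+1)\big)^{\frac3{2\beta+1}}. \tag{1}$$
They describe the link between second-order risk and estimation of the score as "a presumably general fact".

**Dalalyan [2]** made the procedure adaptive. He assumes $|f_1|\ge\rho$ and $\|f^{(\beta_*)}\|\le L_*$, where $\beta_*>1$ is an input to the estimator. His Theorem 1 bounds $\mathcal E$ by $1+o(1)$ times the risk of the best blockwise constant filter, for blocks of length $\gg\log(1/\varepsilon)$. Comparing that filter with $R(f)$ costs a first-block term $\gg\varepsilon^2\log^3(1/\varepsilon)$. His Theorem 2 attains (1), up to a factor $1+o(1)$, for $\beta\ge\beta_*$ and centres $\bar f$ of smoothness greater than $\beta$.

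Castillo [3] proved analogues of [1] for period estimation. Castillo and Cator [4] studied rates for nondifferentiable signals. I know of no later improvement of the second-order results of [1, 2] in this model.

## 2. Results

Let $\mathcal H$ be the set of $f$ with $A<\infty$ and smallest period 1, that is, with $\gcd\{k:f_k\ne0\}=1$. A **class** is any subset of $\mathcal H$ that is compact for the norm $\|f'\|$. The sets considered in [1, 2] are classes.

An inequality holds **on every class** if, for each class, there are $c,C,\varepsilon_0>0$ such that it holds for all $f$ in the class and all $\varepsilon<\varepsilon_0$. Constants may depend on the class, on $T$, and on the fixed parameters $\gamma,\eta$ below. They never depend on the estimators. Put
$$\Delta(f)=\sum_ka_k^2\min(1,\varepsilon^2\omega_k^2).$$
Then $\Delta\ge\varepsilon^2A^2$ for $\varepsilon\le 1$, and $\Delta=O(\varepsilon^{\min(2\beta-2,\,2)})$ on Sobolev balls.

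### 2.1 The construction

The Fourier coefficients
$$Y_k=\sqrt2\int e^{i\omega_kt}dx(t)=f_ke^{i\omega_k\theta}+\varepsilon\zeta_k$$
are sufficient. The real and imaginary parts of the $\zeta_k$ are independent standard normal. Write $e^{-i\omega_k\tau}Y_k=X_k(\tau)+iZ_k(\tau)$, and set
$$M=\lfloor\varepsilon^{-1/3}\rfloor,\quad w=\varepsilon\log(1/\varepsilon),\quad |v|_M^2=\sum_{k\le M}\frac{|v_k|^2}{k^{2}},\quad p(x)=(\omega_kx_k1_{k\le M})_k .$$
Let $\bar\theta$ be the smallest minimizer of $|Z(\tau)|_M$ over $[-T,T]$.

Fix $0<\gamma\le\pi/12$ and any measurable $g:\mathbb R^{\mathbb N}\to\ell^2$. Write $\angle$ for the angle in $\ell^2$, with value $\pi/2$ if either vector is zero. Define
$$u(x)=\begin{cases}g(x)/\|g(x)\|&\text{if }\angle(g(x),p(x))\le2\gamma,\\ p(x)/\|p(x)\|&\text{otherwise,}\end{cases}$$
and
$$\Psi(\tau)=\sum_ku_k(X(\tau))Z_k(\tau),\qquad \hat\theta_g=\bar\theta+\frac12\int_{\bar\theta-w}^{\bar\theta+w}\operatorname{sign}\Psi(\tau)\,d\tau. \tag{2}$$
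For each $\tau$ the series converges almost surely. We set it to zero where it is undefined.

### 2.2 Equivalence of the two problems

**Theorem 1.** Let $\Lambda=E_f\tan^2\min\{\angle(g(X),a),3\gamma\}$. On every class,
$$\mathcal E(\hat\theta_g,f)\le A^2\Lambda+C\big(\Delta+\sqrt{\Lambda\Delta}\big). \tag{3}$$
In particular, for each $\eta>0$ there is $\gamma=\gamma(\eta)$ such that, on every class,
$$\mathcal E(\hat\theta_g,f)\le(1+\eta)\mathcal M(g,f)+C\Delta(f). \tag{4}$$

**Theorem 2.** Let $\hat\theta$ be any estimator.

(a) For every $\varepsilon$ there is a map $\psi$, not depending on $f$, such that for all $f\in\mathcal H$,
$$E_f\|A^2\psi(X)-a\|^2\le\mathcal E(\hat\theta,f)+\pi^2\varepsilon^2/T^2 .$$

(b) For each $\eta>0$ there is an estimator $g$, not depending on the class, such that on every class
$$\mathcal M(g,f)\le(1+\eta)\mathcal E(\hat\theta,f)+C\varepsilon^2 .$$

(c) On every class, $\mathcal E(\hat\theta,f)\ge c\Delta(f)-C\varepsilon^2$.

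Part (c) applies even when $f$ is known, so $\Delta$ in (4) cannot be replaced by $\varepsilon^2$. The theorems compare whole risk functions. They therefore transfer oracle inequalities and adaptivity, as well as minimax bounds. The following consequence is immediate.

**Corollary.** Let $\mathcal G_\varepsilon$ be subsets of a fixed class. Let $\mathcal E^*=\inf_{\hat\theta}\sup_{\mathcal G_\varepsilon}\mathcal E$, $\mathcal M^*=\inf_g\sup_{\mathcal G_\varepsilon}\mathcal M$ and $\Delta^*=\sup_{\mathcal G_\varepsilon}\Delta$. For small $\varepsilon$,
$$c(\mathcal M^*+\Delta^*)-C\varepsilon^2\le\mathcal E^*\le C(\mathcal M^*+\Delta^*).$$
If $\Delta^*=o(\mathcal M^*)$, then $\mathcal E^*/\mathcal M^*\to1$.

This proves the principle suggested in [1] for this model, without convexity or linearity assumptions.

*Example: beating every filter.* Take the class $1\le f_1\le2$, $|f_k|\le k^{-\beta-1/2}$ for $k\ge2$, with $\beta>1$. Let $\rho(x)$ be the minimax quadratic risk for the mean of $N(m,1)$ with $|m|\le x$. The minimax risk on a hyperrectangle is the sum of the coordinatewise minimax risks [5]. Here $\Delta^*=O(\varepsilon^{\min(2\beta-2,2)}\log(1/\varepsilon))$, so the Corollary and a Riemann sum give
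$$\mathcal E^*\sim4\pi^2\varepsilon^{\frac{4\beta-4}{2\beta+1}}\int_0^\infty y^2\rho(y^{-\beta-1/2})\,dy .$$
At a vertex, $\min_hR[f,h]$ satisfies the same formula with $x^2/(1+x^2)$ in place of $\rho(x)$. That value is strictly larger, because clipping the best linear rule to $[-x,x]$ improves it. Thus the benchmark $R[f,h]$ of [1, 2] is not second-order minimax here, even with the oracle filter.

### 2.3 A fully adaptive estimator

For a finite interval of integers $B$ and $0<\eta\le1/4$, define the penalized Stein rule (compare [2, 6])
$$g_k(x)=\Big(1-\frac{(1+2\eta)\,\varepsilon^2\sum_{i\in B}\omega_i^2}{\sum_{i\in B}\omega_i^2x_i^2}\Big)_+\omega_kx_k,\qquad k\in B. \tag{5}$$
Use it on the blocks $B_j=\{k: j^3\le k<(j+1)^3\}$, $1\le j\le\varepsilon^{-4/15}$, with $\eta_j=j^{-9/10}/4$. Put $g_k=0$ elsewhere. Let $\theta^\star$ be the estimator (2) for this $g$ and $\gamma=\pi/12$. It depends only on the data, $\varepsilon$ and $T$.

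**Theorem 3.** On every class,
$$\mathcal D(\theta^\star,f)\le R(f)+C\varepsilon^{1/5}R(f)^{9/10}.$$

Now let $0<c_1\le c_2\le\cdots\to\infty$ be arbitrary, and let $L>0$. Let $\bar f\in\mathcal H$ satisfy $\sum c_k^2\bar a_k^2<\infty$, where $\bar a_k=\omega_k\bar f_k$. Put
$$\mathcal F_\delta=\Big\{\bar f+v:\ \sum c_k^2\omega_k^2v_k^2\le L,\ \|v\|\le\delta\Big\}.$$
This is a class for all $\delta\le\delta_0$, for some $\delta_0>0$, since finitely many coefficients of $\bar f$ witness the gcd condition. Define Pinsker's quantities [7] $\mu,\ell_k,r_\varepsilon$ by
$$\varepsilon^2\sum\omega_k^2c_k(\mu-c_k)_+=L,\qquad \ell_k=(1-c_k/\mu)_+,\qquad r_\varepsilon=\varepsilon^2\sum\omega_k^2\ell_k,$$
and put
$$\nu=(\varepsilon^2/r_\varepsilon)^{1/10},\qquad \chi^2=\sum_{k>\nu^{-3}}c_k^2\bar a_k^2 .$$

**Theorem 4.** As $\varepsilon\to0$, we have $r_\varepsilon,\nu,\chi\to0$. For small $\varepsilon$ and $\varepsilon\sqrt{r_\varepsilon}\le\delta^2\le\delta_0^2$,
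$$r_\varepsilon(1-C\nu)\le\inf_{\hat\theta}\sup_{\mathcal F_\delta}\mathcal D(\hat\theta,f)\le\sup_{\mathcal F_\delta}\mathcal D(\theta^\star,f)\le r_\varepsilon(1+C\nu+C\chi).$$
The last inequality holds for all $\delta\le\delta_0$. The constant $C$ does not depend on $\varepsilon$ or $\delta$.

Evaluating $r_\varepsilon$ gives, for example:

| Smoothness | $c_k$ | $r_\varepsilon\sim$ |
|---|---|---|
| logarithmic, $s>0$ | $\log^s(k+1)$ | $L\,(\tfrac23\log\tfrac1\varepsilon)^{-2s}$ |
| Sobolev, $\beta>1$ | $\omega_k^{\beta-1}$ | the expression (1) |
| analytic, $s>0$ | $e^{sk}$ | $\tfrac{4\pi^2}{3s^3}\,\varepsilon^2\log^3\tfrac1\varepsilon$ |

The first and third rows are outside the minimax theorems of [1, 2]. The second recovers the adaptivity theorem of [2] for all $\beta>1$ simultaneously. It needs neither $\beta_*$, nor $f_1\neq0$, nor a centre smoother than $\beta$.

It also gives more terms. If $\bar f$ has Sobolev smoothness $\beta+1/3$, then $\chi=O(\nu)$ and $\nu\asymp\varepsilon^{3/(10\beta+5)}$. So whenever $(m-1)(\beta-1)<3/20$,
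$$A^2V(\theta^\star,f)\le\sum_{j=0}^m(r_\varepsilon/A^2)^j+o(r_\varepsilon^m)$$
uniformly on $\mathcal F_\delta$. Every estimator satisfies the reverse inequality at some point of $\mathcal F_\delta$. I do not claim that the exponent $1/10$ in $\nu$ is optimal.

**Sources of ideas.** The even/odd decomposition is the heuristic of [1, §2]. Integrating a sign, as in (2), is the device behind monotone rearrangement [8]. Theorems 1 and 2 are a quantitative counterpart of Klaassen's theorem [9] relating asymptotically linear estimators to consistent estimation of the influence function. The lower bounds adapt arguments of van Trees (see [10]), Ziv and Zakai [11], and Pinsker [7].

## 3. Preliminaries

Write $\operatorname{sinc}y=(\sin y)/y$, $b_t=(a_k\operatorname{sinc}\omega_kt)_k$ and $f^t=(f_k\cos\omega_kt)_k$. For fixed $\tau$ and $t=\theta-\tau$,
$$X(\tau)=f^t+\varepsilon\xi,\qquad Z(\tau)=tb_t+\varepsilon\xi^*, \tag{6}$$
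where $\xi,\xi^*$ are independent standard Gaussian sequences.

On a class, $A$ is bounded above and away from zero, and $\sum_{k>n}a_k^2\to0$ uniformly. Hence $\|b_t-a\|$ and $\sum a_k^2\min(1,\omega_k^2t^2)$ tend to zero uniformly as $t\to0$.

**Lemma 1.** On every class:

(i) $|b_t|_M\ge c$ for $|t|\le2T$.

(ii) $P_{\theta,f}(|\bar\theta-\theta|>w)\le C\varepsilon^4$.

(iii) $E_f\|p(X)\|^4\le C$. For each fixed $y>0$ and all $|t|\le2w$, $P_{f^t}(\|p(X)-a\|>y)\le C_y\varepsilon^4$.

*Proof.* (i) We have $b_0=a\neq0$. If $b_t=0$ with $t\ne0$, then $2kt\in\mathbb Z$ whenever $f_k\ne0$. The gcd condition gives $2t\in\mathbb Z$, which is impossible for $0<|t|\le 2T$. So the continuous function $(f,t)\mapsto\sum k^{-2}b_{t,k}^2$ has a positive minimum. The terms with $k>M$ contribute at most $A^2/M^2$.

(ii) By (6), (i) and the definition of $\bar\theta$,
$$c|\bar\theta-\theta|-\varepsilon|\zeta|_M\le|Z(\bar\theta)|_M\le|Z(\theta)|_M\le\varepsilon|\zeta|_M .$$
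Also $Ee^{|\zeta|_M^2/4}\le\prod_{k\ge1}(1-\frac1{2k^2})^{-1}<\infty$. The probability is therefore at most $Ce^{-c\log^2(1/\varepsilon)}$.

(iii) The mean of $p(X)-a$ tends to zero uniformly, since $M\to\infty$ and $Mw\to0$. The norm of its centred part has eighth moment at most $C(\varepsilon^2M^3)^4\le C\varepsilon^4$. Apply Markov's inequality. ∎

We also use Bernstein's inequality in the following form. If $w_k\ge0$, $\sum w_k\le U$, $\max w_k\le U/n$ and $0<y\le1$, then
$$P\Big(\Big|\sum w_k(\xi_k^2-1)\Big|>yU\Big)\le2e^{-ny^2/8}. \tag{7}$$
It follows from $\log Ee^{z(\xi_1^2-1)}\le2z^2$ for $|z|\le1/4$.

Let $\varphi$ and $\bar\Phi$ be the standard normal density and upper tail. For $y>0$,
$$4\int_0^\infty s\bar\Phi(sy)\,ds=y^{-2}. \tag{8}$$

## 4. Proof of Theorem 1

**Step 1: reduction to fixed $\tau$.** Let
$$I_\pm=\{t\in(0,2w]:\ \pm\Psi(\theta\pm t)\ge0\}.$$
If $|\bar\theta-\theta|\le w$, then
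$$\hat\theta_g-\theta=\frac12\int_{\bar\theta-w}^{\bar\theta+w}\{\operatorname{sign}\Psi(\tau)-\operatorname{sign}(\theta-\tau)\}\,d\tau\ \in\ \big[-|I_-|,\,|I_+|\big].$$
Every measurable $I\subset(0,\infty)$ satisfies $|I|^2\le2\int_It\,dt$. So on this event
$$(\hat\theta_g-\theta)^2\le2\int_{I_+}t\,dt+2\int_{I_-}t\,dt .$$
The right side does not involve $\bar\theta$.

By (6), given $X(\theta\pm t)$, the variable $\pm\Psi(\theta\pm t)$ is exactly $N(-t\langle u,b_t\rangle,\varepsilon^2)$. Also $\hat\theta_g$ is bounded. Fubini's theorem and Lemma 1(ii) give, with $t=\varepsilon s$,
$$V(\hat\theta_g,f)\le4\int_0^{2\log(1/\varepsilon)}s\,E_{f^t}\bar\Phi\big(s\langle u(X),b_t\rangle\big)\,ds+C\varepsilon^2. \tag{9}$$

**Step 2: the angle.** Let $G=\{x:\angle(p(x),a)\le\gamma\}$ and $\alpha(x)=\angle(u(x),a)$. By Lemma 1(iii), $G^c$ contributes $O(\varepsilon^2)$ to (9). On $G$,
$$\alpha\le\min\{\angle(g,a),3\gamma\}.$$
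Indeed, if $\angle(g,p)\le2\gamma$, then $\alpha=\angle(g,a)\le3\gamma$. Otherwise $\alpha\le\gamma\le\angle(g,a)$. Thus
$$E_f\alpha^41_G\le E_f\alpha^21_G\le E_f\tan^2\alpha\,1_G\le\Lambda. \tag{10}$$

**Step 3: replacing $b_t$ by $a$.** With $q_k=\min(1,\varepsilon^2\omega_k^2)$, we have $0\le1-\operatorname{sinc}\omega_kt\le2(1+s^2)q_k$. Since $\|u-a/A\|\le\alpha$ and $q_k^2\le q_k$,
$$|\langle u,a-b_t\rangle|\le2(1+s^2)\big(\Delta/A+\alpha\sqrt\Delta\big).$$
On $G$ we have $\langle u,a\rangle=A\cos\alpha\ge A/\sqrt2$. Hence $\langle u,b_t\rangle\ge A/2$ for small $\varepsilon$. The mean value theorem gives
$$1_G\bar\Phi(s\langle u,b_t\rangle)\le\bar\Phi(sA)+H_s,$$
where
$$H_s=1_G\big\{\bar\Phi(sA\cos\alpha)-\bar\Phi(sA)+Ce^{-cs^2}(\Delta+\alpha\sqrt\Delta)\big\}.$$
Moreover $0\le H_s\le Ce^{-cs^2}(\alpha^2+\Delta)1_G$. By (10),
$$(E_fH_s^2)^{1/2}\le Ce^{-cs^2}(\sqrt\Lambda+\Delta).$$

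**Step 4: replacing $f^t$ by $f$.** The chi-square divergence of $P_{f^t}$ from $P_f$ is $e^y-1\le ye^y$, where
$$y=\varepsilon^{-2}\|f^t-f\|^2\le s^2\sum a_k^2\min(1,\omega_k^2t^2).$$
Thus $y\le s^2(1+s^2)\Delta$. Also $y\le o(1)s^2$ uniformly for $t\le2w$. By Cauchy–Schwarz, after decreasing $c$,
$$E_{f^t}H_s-E_fH_s\le(ye^yE_fH_s^2)^{1/2}\le Ce^{-cs^2}\big(\sqrt{\Lambda\Delta}+\Delta\big).$$
Insert Steps 2–4 into (9) and use (8):
$$V\le A^{-2}\big(1+E_f\tan^2\alpha\,1_G\big)+C\big(\Delta+\sqrt{\Lambda\Delta}\big).$$
With (10), this is (3). Finally,
$$\|g-a\|\ge A\sin\min\{\angle(g,a),\pi/2\}, \tag{11}$$
so $A^2\Lambda\le\mathcal M(g,f)/\cos^23\gamma$. Taking $\gamma$ small and applying Young's inequality gives (4). ∎

## 5. Proof of Theorem 2

By sufficiency and clipping, we may assume that $\hat\theta$ is a function of $Y$ with values in $[-T,T]$. Give $\theta$ the density
$$\lambda(\theta)=T^{-1}\cos^2\Big(\frac{\pi\theta}{2T}\Big)1_{|\theta|\le T},$$
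for which $\int\lambda'^2/\lambda=\pi^2/T^2$. Put $\iota=\pi^2\varepsilon^2/T^2$.

**(a)** Let $X=X(\theta)$ and $\xi^*=Z(\theta)/\varepsilon$. Then $\theta,X,\xi^*$ are independent, $X\sim P_f$, and $Y_k=e^{i\omega_k\theta}(X_k+i\varepsilon\xi_k^*)$. So $D=(\hat\theta-\theta)/\varepsilon$ is a known bounded function of $(\theta,X,\xi^*)$. Define
$$\psi_k(x)=E[D(\theta,x,\xi^*)\,\xi_k^*].$$
This does not depend on $f$, and $\|\psi\|$ is bounded by Bessel's inequality.

The mean of $Y$ is a $C^1$ curve in $\ell^2$ as a function of $\theta$, and the score is $\langle a,\xi^*\rangle/\varepsilon$. Hence
$$\partial_\theta E_{\theta,f}\hat\theta=E_{\theta,f}[D\langle a,\xi^*\rangle].$$
Put $m=E_f\langle\psi(X),a\rangle$. Integration by parts gives $E[D\lambda'(\theta)/\lambda(\theta)]=(1-m)/\varepsilon$. Also
$$E[D\langle\psi(X),\xi^*\rangle]=E\langle\psi(X),\xi^*\rangle^2=E_f\|\psi\|^2 .$$
The variables $\lambda'(\theta)/\lambda(\theta)$ and $\langle\psi(X),\xi^*\rangle$ are orthogonal. Bessel's inequality therefore yields
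$$V(\hat\theta,f)\ge ED^2\ge E_f\|\psi\|^2+(1-m)^2/\iota. \tag{12}$$
Since $(1-m)^2/\iota\ge2(1-m)/A^2-\iota/A^4$, we get
$$V\ge A^{-2}+E_f\|\psi-a/A^2\|^2-\iota/A^4 .$$
Multiplying by $A^4$ proves (a).

**(b)** The inversion $v^\dagger=v/\|v\|^2$ satisfies
$$\|v^\dagger-z^\dagger\|=\frac{\|v-z\|}{\|v\|\,\|z\|}.$$
Fix $0<\gamma<1$ with $\big(\frac{1+\gamma}{1-\gamma}\big)^2\le1+\eta$. Let $\tilde\psi$ be the projection of $\psi$ onto the ball with centre $p^\dagger$ and radius $\gamma\|p^\dagger\|$. Put $g=\tilde\psi^\dagger$. Then $\|g\|\le\|p\|/(1-\gamma)$.

If $\|p-a\|\le\gamma A$, then $a^\dagger$ lies in the ball. In that case
$$\|g-a\|=A\|g\|\,\|\tilde\psi-a^\dagger\|\le\frac{1+\gamma}{1-\gamma}\,\|A^2\psi-a\| .$$
The complementary event contributes $O(\varepsilon^2)$ to $\mathcal M$, by Lemma 1(iii) and Cauchy–Schwarz. Now apply (a).

**(c)** Fix $0<t\le T$. Put $\lambda_\pm=\lambda(\tau\pm t)$ and $y=t\|b_t\|/\varepsilon$. The means of $Y$ at $\tau-t$ and $\tau+t$ are at distance $2\varepsilon y$. The two-point testing bound gives
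$$P(|\hat\theta-\theta|\ge t)\ge\iint\min\{\lambda_-\varphi(z+y),\ \lambda_+\varphi(z-y)\}\,dz\,d\tau .$$
Where $\lambda_+\lambda_->0$, put $l=\frac12\log(\lambda_+/\lambda_-)$. The inner integral equals
$$\sqrt{\lambda_+\lambda_-}\,e^{-y^2/2}\int\varphi(z)e^{-|yz+l|}dz\ \ge\ 2\bar\Phi(y)\sqrt{\lambda_+\lambda_-}\,e^{-l^2/(2y^2)}.$$
For the inequality, shift $z$ by $l/y$, symmetrize, and use $\cosh\ge1$.

Let $J=\int(\sqrt{\lambda_+}-\sqrt{\lambda_-})^2d\tau$, so that $J\le\pi^2t^2/T^2$. We have $\int\sqrt{\lambda_+\lambda_-}=1-J/2$. Since $l^2\le4\sinh^2(l/2)$, we also have $\int\sqrt{\lambda_+\lambda_-}\,l^2\le J$. Lemma 1(i) gives $y\ge ct/\varepsilon$. Therefore
$$P(|\hat\theta-\theta|\ge t)\ge2\bar\Phi(y)(1-Ct^2-C\varepsilon^2).$$
Integrating against $2t\,dt$ gives
$$V\ge4\int_0^{T/\varepsilon}s\bar\Phi(s\|b_{\varepsilon s}\|)\,ds-C\varepsilon^2 .$$
We always have $\|b_t\|\le A$. For $1\le s\le2$ we have $A^2-\|b_{\varepsilon s}\|^2\ge c\Delta$, because $1-\operatorname{sinc}^2z\ge c\min(1,z^2)$. By (8), $V\ge A^{-2}+c\Delta-C\varepsilon^2$. ∎

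## 6. Proof of Theorem 3

**Lemma 2.** Consider (5) on an interval $B$ of length $d$. Put
$$m=\sum_Ba_k^2,\qquad v=\varepsilon^2\sum_B\omega_k^2,\qquad r=\min_h\{(1-h)^2m+h^2v\}=\frac{mv}{m+v}.$$
The loss $\mathcal L_B=\sum_B(g_k-a_k)^2$ satisfies, with absolute constants,
$$E_f\big(\mathcal L_B-(1+14\eta)r\big)_+\le Cve^{-cd\eta^2}.$$

*Proof.* Restrict all vectors to $B$, and let $z_k=\varepsilon\omega_k\xi_k$. Then $g=\hat h\,(a+z)$, where $\hat h$ is the factor in (5). Comparison with an integral gives
$$\varepsilon^2\max_B\omega_k^2\le3v/d. \tag{13}$$
By (7) and the Gaussian tail bound, outside an event of probability $4e^{-cd\eta^2}$,
$$\big|\|z\|^2-v\big|\le\eta v,\qquad|\langle z,a\rangle|\le\eta\sqrt{mv}.$$
Assume these inequalities, and let $h^*=m/(m+v)$. Then $\|a+z\|^2/(m+v)\in[1-2\eta,1+2\eta]$, so
$$0\le h^*-\hat h\le\min\{h^*,\,8\eta(1-h^*)\}.$$
Since $(m+v)h^*(1-h^*)=r$,
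$$\begin{aligned}\mathcal L_B&\le(1+2\eta)\{(1-\hat h)^2m+\hat h^2v\}\\&=(1+2\eta)\{r+(m+v)(\hat h-h^*)^2\}\le(1+2\eta)(1+8\eta)r\le(1+14\eta)r.\end{aligned}$$
In all cases $\|(1-\hat h)(a+z)\|^2\le(1+2\eta)v$, so $\mathcal L_B\le2\|z\|^2+3v$. Cauchy–Schwarz on the exceptional event finishes the proof. ∎

Write $R=R(f)$, and let $h$ attain this minimum. For small $\varepsilon$ we have $\varepsilon^2\le R\le1$. The upper bound follows from the filter $1_{k\le M}$. For the lower bound, $R\ge\pi^2\varepsilon^2$ if $h_1\ge1/2$, and $R\ge A^2/4$ otherwise.

Put $S=R/\varepsilon^2$, so that $\varepsilon^{1/5}\le S^{-1/10}\le1$. Let $N\asymp\varepsilon^{-4/5}$ be the last index of the last block, and let $e_N=\sum_{k>N}a_k^2$.

**Step 1: the loss $\mathcal L=\|g-a\|^2$.** Let $v_j,r_j$ be the quantities of Lemma 2 for $B_j$. Then $r_j\le v_j\le C\varepsilon^2j^8$ and $|B_j|\eta_j^2\ge cj^{1/5}$. So Lemma 2 gives
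$$E_f(\mathcal L-\bar R)_+\le C\varepsilon^2,\qquad\bar R=\sum_j(1+14\eta_j)r_j+e_N .$$
For $j\ge2$, set
$$s_j=\sum_{k\in B_j}(1-h_k)^2a_k^2+\varepsilon^2\sum_{k\in B_{j-1}}\omega_k^2h_k^2 .$$
Test the minimum defining $r_j$ at $h_{j^3}$. Monotonicity of $h$ and $v_j\le(1+C/j)v_{j-1}$ give $r_j\le(1+C/j)s_j$. Hence $r_j\le s_j+Cr_j/j$ and $\sum r_j\le CR$. Splitting the sum at $j=S^{1/9}$ gives
$$\sum_jj^{-9/10}r_j\le C\varepsilon^2S^{9/10}+CRS^{-1/10}\le CRS^{-1/10}.$$
Next, $1\ge R\ge c\varepsilon^2N^3h_N^2$, so $h_N\le C\varepsilon^{1/5}$. Thus
$$e_N\le(1+C\varepsilon^{1/5})\sum_{k>N}(1-h_k)^2a_k^2 .$$
Since $\sum_{j\ge2}s_j+\sum_{k>N}(1-h_k)^2a_k^2\le R$, we obtain $\bar R\le R+CRS^{-1/10}$. Therefore
$$E_f(\mathcal L-R)_+\le CRS^{-1/10}. \tag{14}$$

**Step 2: truncating the signal.** The estimator $\theta^\star$ uses only $Y_1,\dots,Y_N$. Its law is therefore unchanged when $f$ is replaced by its truncation $f^{[N]}$ at frequency $N$. A class together with all its truncations of sufficiently high order is again a class, because the truncations converge uniformly and the gcd condition is open. We may thus apply (3) to $f^{[N]}$. Denote its quantities by $A_N,\Lambda_N,\Delta_N$.

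We have $A_N^2=A^2-e_N$, and the loss of $g$ for $f^{[N]}$ is $\mathcal L-e_N$. By (11) and (14), $\Lambda_N\le CR$ and
$$A_N^{-2}(1+\Lambda_N)\le E_fF(\mathcal L),\qquad F(y)=\frac1{\max(A^2-y,\ A_N^2/2)}.$$
The function $F$ is nondecreasing and uniformly Lipschitz. Also $R<A^2$ for small $\varepsilon$. Hence
$$V(\theta^\star,f)\le\frac1{A^2-R}+CE_f(\mathcal L-R)_++C\big(\Delta_N+\sqrt{R\Delta_N}\big). \tag{15}$$

**Step 3: bounding $\Delta_N$.** Let $K$ be the number of indices with $h_k\ge1/2$. Then $K^3\le CS$ and $\sum_{k>K}a_k^2\le4R$. So
$$\Delta_N\le\varepsilon^2\omega_K^2A^2+4\varepsilon^2\omega_N^2R\le CR(S^{-1/3}+\varepsilon^{2/5})\le CRS^{-1/5}.$$
By (14) and (15), $V\le(A^2-R)^{-1}+CRS^{-1/10}$. Therefore $\mathcal D=A^2-1/V\le R+CRS^{-1/10}$, which is the claim. ∎

**Remark.** The argument also extends the block-oracle inequality of [2] to every class. Take any partition of $\{1,\dots,N\}$ into intervals of length at least $d\gg\log(1/\varepsilon)$, with $\varepsilon N\to0$. Suppose its oracle risk $R_B=\sum r_j+e_N$ tends to zero uniformly. Use (5) with $\eta$ a large multiple of $\sqrt{\log(1/\varepsilon)/d}$.

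By (13), each block contributes at most $\min(3A^2v/d,\ \varepsilon^2\omega_N^2m)=o(r)$ to $\Delta$. Hence $c\varepsilon^2\le\Delta_{\max(N,M)}=o(R_B)$. Lemma 2 and Step 2 then give $\mathcal E\le(1+o(1))R_B$.

## 7. Proof of Theorem 4

Write $r=r_\varepsilon$ and now $S=r/\varepsilon^2$, so that $\nu=S^{-1/10}$. As $\varepsilon\to0$ we have $\mu\to\infty$. Hence $S\to\infty$ and $\nu,\chi\to0$. The equation for $\mu$ gives $r\le L/(c_1\mu)\to0$ and
$$r=L/\mu^2+\varepsilon^2\sum\omega_k^2\ell_k^2 .$$

**Upper bound.** Take $h_k=1$ for $k\le\nu^{-3}$ and $h_k=\ell_k$ otherwise. This filter is nonincreasing, and $1-\ell_k\le c_k/\mu$. For $f\in\mathcal F_\delta$,
$$R(f)\le\mu^{-2}(\sqrt L+\chi)^2+\varepsilon^2\sum\omega_k^2\ell_k^2+C\varepsilon^2\nu^{-9}\le r(1+C\chi+C\nu).$$
Now apply Theorem 3 on the class $\mathcal F_{\delta_0}$.

**Lower bound, Step 1: a Gaussian prior.** Since $\ell_k$ is nonincreasing and $\sum\omega_k^2\ell_k=S$,
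$$\omega_k^2\ell_k\le\min(\omega_k^2,3S/k)\le CS^{2/3},\qquad\sum\ell_k\le2S^{1/3}. \tag{16}$$
The numbers $w_k=\varepsilon^2\omega_k^2c_k(\mu-c_k)_+$ sum to $L$. Put $n=S^{7/30}$ and
$$\tilde\ell_k=(1-\nu)\ell_k1_{\{w_k\le L/n\}},\qquad\sigma_k^2=\frac{\varepsilon^2\omega_k^2\tilde\ell_k}{1-\tilde\ell_k}.$$
Consider the finite-dimensional prior $a=\bar a+z$ with independent $z_k\sim N(0,\sigma_k^2)$. At most $n$ indices have $w_k>L/n$. So the Bayes risk for estimating $a$ from $X$ is
$$\varepsilon^2\sum\omega_k^2\tilde\ell_k\ge(1-\nu)(r-Cn\varepsilon^2S^{2/3})\ge r(1-C\nu). \tag{17}$$
The variances satisfy
$$c_k^2\sigma_k^2\le(1-\nu)\min(w_k,L/n),\qquad\sigma_k^2\le\varepsilon^2\omega_k^2\ell_k/\nu. \tag{18}$$

**Step 2: conditioning.** Let $G$ be the event that
$$\sum c_k^2z_k^2\le L,\qquad\|z\|^2\le2r/\nu,\qquad\sum z_k^2/\omega_k^2\le4\varepsilon^2S^{1/3}/\nu .$$
For large $S$ the last bound is at most $\varepsilon^2S^{1/2}\le\delta^2$. So $f\in\mathcal F_\delta$ on $G$.

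Apply (7) to the three sums, using (16) and (18). For the first take $U=L$ and $y=\nu$, noting that $n\nu^2=S^{1/30}$. For the other two take $y=1$ and $U$ equal to half the threshold; their largest weights are at most $CUS^{-1/3}$. This gives
$$P(G^c)\le6e^{-cS^{1/30}}.$$

Let $\Pi$ be the prior conditioned on $G$. Let $\hat a(X)$ be its posterior mean of $a$, and let $B$ be its Bayes risk. Then $\|\hat a-\bar a\|^2\le2r/\nu$. Using $\hat a$ as an estimator under the unconditioned prior, (17) and Cauchy–Schwarz give
$$r(1-C\nu)\le B+C(r/\nu)P(G^c)^{1/2}.$$
Hence $B\ge r(1-C\nu)$.

Also $\sum\sigma_k^2\le L/c_1^2$ and $P(G)\ge1/2$. Therefore
$$\operatorname{Var}_\Pi(A^2)\le2\sum(4\bar a_k^2\sigma_k^2+2\sigma_k^4)\le C\max_k\sigma_k^2\le C\varepsilon^2S^{2/3}/\nu\le Cr\nu. \tag{19}$$

**Step 3: the shift.** Fix $\hat\theta$ and put $Q=E_\Pi A^2$. Average (12) over $\Pi$ and use Jensen's inequality. Since $E\langle\psi,a\rangle=E\langle\psi,\hat a\rangle$, Cauchy–Schwarz gives
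$$E_\Pi V\ge E\|\psi\|^2+\frac{(1-E\langle\psi,\hat a\rangle)^2}{\iota}\ge\frac1{E\|\hat a\|^2+\iota}=\frac1{Q-B+\iota}.$$
Let $d=\max\{0,\sup_{\mathcal F_\delta}\mathcal D(\hat\theta,f)\}$. We may assume $d\le r$, since otherwise there is nothing to prove. Then $A^2-d\ge c$ and $V\le(A^2-d)^{-1}$ on $\mathcal F_\delta$. Taylor's formula and (19) give
$$E_\Pi V\le\frac1{Q-d}+Cr\nu .$$
The denominators $Q-B+\iota$ and $Q-d$ are positive and bounded above. Comparing the last two displays yields
$$d\ge B-\iota-Cr\nu\ge r(1-C\nu).$$
This is positive for small $\varepsilon$, so $d=\sup_{\mathcal F_\delta}\mathcal D(\hat\theta,f)$. ∎
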